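\documentclass{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PG}{\mathrm{PG}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\wt}{\mathrm{wt}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{co}[lemma]{Corollary}
\newtheorem{mth}{Main Result}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\begin{frontmatter}
\title{The parameters of orthogonal Grassmann codes by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Cardinali and Giuzzi on the
parameters of the code defined by the totally singular $k$--subspaces of a
parabolic quadric $Q(2n,q)$. One double count shows that the minimum
distance is at least $q^{2k(n-k)}$. This implies their bound and improves
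it for $2\leq k<n$, and the count uses neither partial spreads nor the
minimum distance of Grassmann codes. We also give direct proofs of the
dimension formula, of the exact minimum distance for dual polar spaces of
rank $2$ and $3$, and of their two main results on caps.
\end{abstract}
\begin{keyword}
Polar Grassmannian \sep dual polar space \sep linear code \sep
minimum distance \sep cap.

\MSC[2020] 51A50 \sep 51E22 \sep 94B27
\end{keyword}
\end{frontmatter}

\section{Introduction}
The subject of this paper is the linear code $\cC_{k,n}$ attached to the
Grassmann embedding of an orthogonal Grassmannian $\Delta_k$. Cardinali and
Giuzzi~\cite{CG13} introduced it, gave its length and dimension, and bounded
its minimum distance from below. We show that a stronger bound follows from
one observation: a linear functional which does not vanish at $u$ cannot
vanish at both $v$ and $v+u$.

Subsection~\ref{s:og} fixes the geometric notation. Subsection~\ref{s:codes}
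defines the codes and reviews earlier work. The results, and the way their
proofs differ from the known ones, are described in Subsection~\ref{s:main}.

\subsection{Orthogonal Grassmannians and the Grassmann embedding}
\label{s:og}
Let $\eta$ be a non--singular quadratic form on a vector space $V$ of
dimension $2n+1$ over $\FF_q$. Orthogonality refers to its polar form
$\beta(u,v)=\eta(u+v)-\eta(u)-\eta(v)$. After rescaling $\eta$, there is a
basis $e_1,\dots,e_n,e'_1,\dots,e'_n,z$ with
\[ \eta\Bigl(\sum_i a_ie_i+\sum_i b_ie'_i+cz\Bigr)=\sum_i a_ib_i-c^2. \]
Put $H_i=\langle e_i,e_i'\rangle$. For each choice of $(a_i)$ there are
$q^n$ solutions of $\eta=0$. So $V$ has exactly $q^{2n}$ singular vectors,
zero included; they define the quadric $Q(2n,q)$. If $E$ is a totally
singular $k$--subspace, then $E^\perp/E$ is a quadratic space of the same
kind, with $n-k$ in place of $n$.

The points of the \emph{orthogonal Grassmannian} $\Delta_k$, for
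$1\leq k\leq n$, are the totally singular $k$--subspaces of $V$. For $k<n$,
a line consists of the $k$--subspaces lying between a $(k-1)$--subspace and
a totally singular $(k+1)$--subspace containing it. In the \emph{dual polar
space} $\Delta_n$, a line consists of the points containing a given totally
singular $(n-1)$--subspace. The points of $\Delta_n$ are called
\emph{generators}, and a \emph{partial spread} is a set of generators any
two of which meet trivially.

We write products in the exterior algebra $\bigwedge V$ by juxtaposition.
The \emph{Grassmann embedding} $\varepsilon_k$ sends
$\langle v_1,\dots,v_k\rangle\in\Delta_k$ to the point
$\langle v_1\cdots v_k\rangle$ of $\PG(\bigwedge^kV)$.

\subsection{The codes and earlier work}
\label{s:codes}
Fix a basis of each $X\in\Delta_k$. The words of $\cC_{k,n}$ are the lists
of values taken on these bases by the alternating $k$--linear forms $f$ on
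$V$. The \emph{support} of $f$ is the set of those $X\in\Delta_k$ on which
$f$ is non--zero, and the \emph{weight} $\wt(f)$ is its size. The length of
the code is $N=|\Delta_k|$, its dimension $K$ is the vector dimension of the
span of $\varepsilon_k(\Delta_k)$, and its minimum distance $d$ is the least
non--zero weight.

The code defined in this way by all the $k$--subspaces of an $m$--space has
minimum distance $q^{k(m-k)}$, by a theorem of Nogin~\cite{N96}. The bound
of~\cite{CG13} is obtained by applying that theorem to each member of a
partial spread of $E^\perp/E$, an idea credited there to Pasini; see also
the survey~\cite{CG15}. The value of $K$ is taken in~\cite{CG13} from
Cardinali and Pasini~\cite{CP1}; it was later extended to other forms
in~\cite{CGP}. For $k=2$ the exact value $d=q^{4n-5}-q^{3n-4}$ is
known~\cite{CGKP,CG18}. For $k\geq3$, Kaipa and Gupta~\cite{KG} report the
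exact value as open unless $k=n=3$.

\subsection{Main results and organisation of the paper}
\label{s:main}
The four statements below are numbered as in~\cite{CG13}. Except for the
inequality $d\geq q^{2k(n-k)}$, they are due to the authors
of~\cite{CG13,CP1}. The first two are proved in Section~\ref{s:lc}.

\begin{mth}\label{main1}
For $1\leq k\leq n$ the code $\cC_{k,n}$ has
\[ N=\prod_{i=0}^{k-1}\frac{q^{2(n-i)}-1}{q^{i+1}-1},\qquad
 K=\begin{cases}\binom{2n+1}{k}&\text{for $q$ odd,}\\[2pt]
 \binom{2n+1}{k}-\binom{2n+1}{k-2}&\text{for $q$ even,}\end{cases} \]
and $d\geq q^{2k(n-k)}$. In particular, for $k<n$,
\[ d\geq\psi_{n-k}(q)\,(q^{k(n-k)}-1)+1, \]
where $\psi_r(q)$ is the largest size of a partial spread of $Q(2r,q)$.
\end{mth}

The bound on $d$ comes from the same double count as the value of $N$.
Summing weights over the quotients $v^\perp/\langle v\rangle$ is a known
device; see \cite[Lemma 2.2]{CGKP} and \cite[Section 2.2]{CG18}. The new step
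is the estimate, by cosets, of the number of non--zero terms of this sum.

We prove the formula for $K$ as well, so that no part of the statement rests
on a citation. For $q$ odd we use spare hyperbolic pairs, as in~\cite{CP1}
and \cite[Section 4]{CG13}. For $q$ even we reduce to the symplectic case,
as in~\cite{CGP}. The dimension in that case is known from Premet and
Suprunenko~\cite{PS} and De Bruyn~\cite{DB}. We derive it by a short
induction which uses a familiar tool, the divided powers of the symplectic
form.

\begin{mth}\label{main2}
\leavevmode
\begin{enumerate}
\item[(i)] The code $\cC_{2,2}$ has $N=(q^2+1)(q+1)$ and $d=q^2(q-1)$, with
$K=10$ for $q$ odd and $K=9$ for $q$ even.
\item[(ii)] The code $\cC_{3,3}$ has $N=(q^3+1)(q^2+1)(q+1)$ and
\[ (K,d)=\begin{cases}\bigl(35,\ q^2(q-1)(q^3-1)\bigr)&\text{for $q$ odd,}\\
 \bigl(28,\ q^5(q-1)\bigr)&\text{for $q$ even.}\end{cases} \]
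\end{enumerate}
\end{mth}

As in~\cite{CG13}, we regard the words of these codes as quadratic forms.
That Pl\"ucker coordinates are quadratic in spinor coordinates is classical;
see~\cite{Ch,CP2,BHH}. Here it is enough to list the minors of a $3\times4$
matrix, and no nucleus subspace is needed. We then count zeros over a pencil
of forms, a standard method for which we refer to~\cite{LS,EHRS}. A single
inequality covers both characteristics.

Section~\ref{s:caps} deals with caps. A \emph{polar cap} is a subset of
$\Delta_k$ with no three points on a line of $\Delta_k$. A \emph{projective
cap} is a subset of a projective space with no three collinear points.

\begin{mth}\label{main3}
For $1\leq k\leq n$, the embedding $\varepsilon_k$ sends polar caps to
projective caps. The whole of $\varepsilon_n(\Delta_n)$ is a projective cap.
\end{mth}

\begin{mth}\label{main4}
For $0\leq r\leq\lfloor k/2\rfloor$ there is a polar cap of size $2^r$ in
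$\Delta_k$.
\end{mth}

The link with Hadamard matrices in \cite[Section 5]{CG13} is not considered
here.

\section{The linear codes of $\Delta_k$}
\label{s:lc}
\subsection{General case: length and minimum distance}
Write $N_{k,n}$ and $d_{k,n}$ for the length and minimum distance of
$\cC_{k,n}$. For $k=0$ there is only the zero subspace, so
$N_{0,n}=d_{0,n}=1$.

\begin{lemma}\label{l:N}
$N_{k,n}=\prod_{i=0}^{k-1}(q^{2(n-i)}-1)/(q^{i+1}-1)$.
\end{lemma}
\begin{proof}
Counting the pairs $(v,X)$ with $0\neq v\in X\in\Delta_k$ gives
$(q^k-1)N_{k,n}=(q^{2n}-1)N_{k-1,n-1}$.
\end{proof}

\begin{theo}\label{t:d}
For $1\leq k\leq n$ we have $d_{k,n}\geq q^{2(n-k)}d_{k-1,n-1}$. Hence
$d_{k,n}\geq q^{2k(n-k)}$.
\end{theo}
\begin{proof}
Let $f$ have non--zero weight and let $E$ belong to its support. Call a
non--zero vector $v$ \emph{covered} if it lies in some member of the
support. In that case $f(v,\cdot,\dots,\cdot)$ induces a form of non--zero
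weight on $v^\perp/\langle v\rangle$, so $v$ lies in at least $d_{k-1,n-1}$
members of the support.

The singular vectors of $E^\perp$ make up $q^{2(n-k)}$ cosets of $E$. Let
$v$ and $v+u_1$ be distinct vectors of one such coset, and extend $u_1$ to
a basis $u_1,\dots,u_k$ of $E$. Then
\[ f(v+u_1,u_2,\dots,u_k)-f(v,u_2,\dots,u_k)=f(u_1,u_2,\dots,u_k)\neq0. \]
All these vectors lie in the totally singular space $E+\langle v\rangle$,
so at least one of $v$ and $v+u_1$ is covered. Thus each of the cosets
contains at least $q^k-1$ covered vectors. Counting the pairs $(v,X)$ with
$X$ in the support and $0\neq v\in X$, we get
\[ (q^k-1)\,\wt(f)\geq q^{2(n-k)}(q^k-1)\,d_{k-1,n-1}. \qedhere \]
\end{proof}

\begin{co}\label{c:d}
If $k\geq1$ and $r=n-k\geq1$, then $d_{k,n}\geq\psi_r(q)(q^{kr}-1)+1$.
\end{co}
\begin{proof}
Counting non--zero singular vectors gives
$\psi_r(q)\leq(q^{2r}-1)/(q^r-1)=q^r+1$. Therefore
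$\psi_r(q)(q^{kr}-1)+1\leq(q^{kr}+1)(q^{kr}-1)+1=q^{2kr}$.
\end{proof}

\begin{remark}
For $q$ even, the value of $\psi_r(q)$ is printed in the arXiv text
of~\cite{CG13} as $q^{r+1}+1$, whereas a spread has $q^r+1$ members.
Theorem~\ref{t:d} also gives the larger bound
$b_k=(q^{r+1}+1)(q^{kr}-1)+1$ which results from the printed value. Indeed,
the largest hyperplane sections of a parabolic quadric are the hyperbolic
ones, so $d_{1,r+1}=q^{2r+1}-q^r\geq b_1$. Since $b_k\geq q^{r+1}$, we also
have $b_{k+1}=q^rb_k+(q^r-1)q^{r+1}\leq(2q^r-1)b_k\leq q^{2r}b_k$.
\end{remark}

\subsection{General case: dimension}
For $W\leq V$ let $S_k(W)$ be the span of the products of $k$ pairwise
orthogonal singular vectors of $W$. Thus $K=\dim S_k(V)$. Put $h_i=e_ie_i'$.

\subsubsection{Odd characteristic}
\begin{theo}\label{t:odd}
If $q$ is odd and $1\leq k\leq n$, then $S_k(V)=\bigwedge^kV$.
\end{theo}
\begin{proof}
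For $i\neq j$ the element
\[ h_i-h_j=(e_i+e_j)(e_i'-e_j')+e_ie_j'-e_je_i' \]
lies in $S_2(H_i+H_j)$. Exchanging $e_j$ and $e_j'$ shows that $h_i+h_j$
does too, so $h_i\in S_2(H_i+H_j)$. Also $z\in S_1(H_j+\langle z\rangle)$,
because $e_j+e_j'+z$ is singular.

Up to sign, a basis monomial of $\bigwedge^kV$ is a product of $a$ factors
$h_i$, of $b$ unpaired factors $e_i$ or $e_i'$, and of $c\leq1$ factors $z$,
where $2a+b+c=k\leq n$. It leaves $n-a-b\geq a+c$ of the planes $H_j$
unused. Allot a different unused plane to each factor $h_i$ or $z$. Each
factor now lies in some $S_1(W)$ or $S_2(W)$, and these spaces $W$ are
pairwise orthogonal. So the product lies in $S_k(V)$.
\end{proof}

\subsubsection{Even characteristic}
Let $q$ be even. Then $\bigwedge V$ is commutative, $z$ is orthogonal to
$V$, and $\beta$ is a non--degenerate alternating form on
$U=H_1+\dots+H_n$. Let $T_k$ be the span of the products of $k$ pairwise
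orthogonal vectors of $U$, with $T_0=\FF_q$ and $T_k=0$ for $k<0$. We use
twice the following property of a symplectic space of dimension $2n$.
\begin{itemize}
\item[$(*)$] Given fewer than $n$ pairwise orthogonal vectors, there are
vectors $a,b$ orthogonal to all of them with $\beta(a,b)=1$.
\end{itemize}

\begin{lemma}\label{l:T}
For $k\leq n+1$ we have $\dim T_k=\binom{2n}{k}-\binom{2n}{k-2}$.
\end{lemma}
\begin{proof}
Let $\deg$ denote the highest degree of a non--zero homogeneous component,
with $\deg0=-\infty$. Put
\[ \Omega=\prod_{i=1}^n(1+h_i),\qquad
 P_k=\Bigl\{\xi\in{\textstyle\bigwedge^k}U:\ \deg(\Omega\xi)\leq 2n-k\Bigr\}. \]
For $u\in U$ let $\partial_u$ be the derivation of $\bigwedge U$ extending
$\beta(u,\cdot)$. Then $\partial_u\Omega=u\Omega$, as one sees for
$u=e_i,e_i'$. If $u_1,\dots,u_k$ are pairwise orthogonal, it follows that
$u_1\cdots u_k\Omega=\partial_{u_1}\cdots\partial_{u_k}\Omega$, which has
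degree at most $2n-k$. Hence $T_k\subseteq P_k$.

We prove by induction on $n$ that $P_k=T_k$ and that this space has the
stated dimension. Both claims are clear for $k\leq0$. They hold for $k=n+1$
because $\xi$ is a component of $\Omega\xi$, which forces $P_{n+1}=0$.

Let $1\leq k\leq n$, and mark with a bar the objects defined from
$\bar U=H_1+\dots+H_{n-1}$. Write $\xi\in P_k$ as
$\xi_0+e_n\xi_1+e_n'\xi_2+h_n\xi_3$ with $\xi_i\in\bigwedge\bar U$. Then
\[ \Omega\xi=\bar\Omega\xi_0+e_n\bar\Omega\xi_1+e_n'\bar\Omega\xi_2
   +h_n(\bar\Omega\xi_0+\bar\Omega\xi_3), \]
and each of the four summands has degree at most $2n-k$. Hence
$\xi_1,\xi_2\in\bar P_{k-1}$ and $\xi_3\in\bar P_{k-2}$; moreover
$\xi_0\in\bar P_k$ if $\xi_3=0$. By induction, the map $\xi\mapsto\xi_3$
sends $P_k$ into $\bar T_{k-2}$ with kernel
\[ \bar T_k\oplus e_n\bar T_{k-1}\oplus e_n'\bar T_{k-1}\subseteq T_k. \]
It already sends $T_k$ onto $\bar T_{k-2}$. Indeed, given pairwise
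orthogonal $u_1,\dots,u_{k-2}\in\bar U$, choose $a,b\in\bar U$ by $(*)$.
Then $(e_n+a)(e_n'+b)u_1\cdots u_{k-2}$ lies in $T_k$ and is mapped to
$u_1\cdots u_{k-2}$. Thus $P_k=T_k$ and
$\dim T_k=\dim\bar T_k+2\dim\bar T_{k-1}+\dim\bar T_{k-2}$. Pascal's rule,
applied twice, completes the induction.
\end{proof}

\begin{theo}\label{t:even}
If $q$ is even and $1\leq k\leq n$, then $S_k(V)=T_k\oplus zT_{k-1}$. This
space has dimension $\binom{2n+1}{k}-\binom{2n+1}{k-2}$.
\end{theo}
\begin{proof}
The singular vectors of $V$ are the vectors $\hat u=u+\sqrt{\eta(u)}\,z$
with $u\in U$. For pairwise orthogonal $u_i$ we have
$\hat u_1\cdots\hat u_k\in u_1\cdots u_k+zT_{k-1}$. So it suffices to show
that $zT_{k-1}\subseteq S_k(V)$. Given pairwise orthogonal
$u_1,\dots,u_{k-1}\in U$, choose $a,b$ by $(*)$. Then
$z=\hat a+\hat b+\widehat{a+b}$, whence
$zu_1\cdots u_{k-1}=z\hat u_1\cdots\hat u_{k-1}\in S_k(V)$. The dimension
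follows from Lemma~\ref{l:T} and Pascal's rule.
\end{proof}

Lemma~\ref{l:N}, Corollary~\ref{c:d} and Theorems~\ref{t:d}, \ref{t:odd}
and~\ref{t:even} prove Main Result~\ref{main1}. They also give the values of
$N$ and $K$ in Main Result~\ref{main2}.

\subsection{Dual polar spaces of small rank: words as quadratic forms}
Let $n=3$. Take coordinates $(x_0,x,y_0,y)$ on $\FF_q^8$, where
$x=(x_1,x_2,x_3)^T$ and $y=(y_1,y_2,y_3)^T$. Let $\cQ$ be the hyperbolic
quadric of $\PG(7,q)$ defined by $\theta=\sum_{i=0}^3x_iy_i$, and let
$\Pi\subset\cQ$ be the solid $x_3=y_0=y_1=y_2=0$. Write $[y]$ for the
alternating matrix of the map $t\mapsto y\times t$. Let $\cF$ be the span of
the $35$ quadratic forms which are the entries of
\begin{equation}\label{e:Phi}
\begin{split}
\Phi=\bigl(&x_0^2,\quad x_0x,\quad xx^T+x_0[y],\quad yx^T+x_0y_0I,\\
 &yy^T-y_0[x],\quad y_0y,\quad y_0^2\bigr).
\end{split}
\end{equation}
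For $q$ odd, $\cF+\langle\theta\rangle$ contains every quadratic monomial.
To see this, separate the symmetric and alternating parts of the third and
fifth blocks, and note that the fourth has trace $\theta+2x_0y_0$.

\begin{lemma}\label{l:model}
Up to code equivalence, $\cC_{3,3}$ and $\cC_{2,2}$ are obtained by
evaluating the forms of $\cF$ at the points of $\cQ$ and of $\Pi$
respectively.
\end{lemma}
\begin{proof}
Take a point of $\cQ$ with $x_0=1$, so that $y_0=-x\cdot y$. Put
$M=(m_{ij})=xx^T+[y]$. The vectors
\[ v_i=e_i+x_iz+\sum_jm_{ij}e_j'\qquad(i=1,2,3) \]
span a generator, since $\eta(\sum t_iv_i)=t^TMt-(x\cdot t)^2=0$. Up to
fixed signs, its Pl\"ucker coordinates are the minors of orders $0,1,2,3$ of
the matrix $(x\mid M)$. Those of orders $2$ and $3$ are given by cross
products and triple products of columns. Put $C=yy^T-y_0[x]$. The rule
$a\times(b\times c)=(a\cdot c)b-(a\cdot b)c$ gives, for all $s,t$,
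\begin{gather*}
 x\times Mt=(yx^T+y_0I)t,\qquad Ms\times Mt=C(s\times t),\\
 x^TC=-y_0y^T,\qquad M^TC=y_0^2I.
\end{gather*}
So the Pl\"ucker coordinates are the entries of $\Phi$, up to order and
fixed signs.

This computation also holds over $\overline{\FF}_q$. There the points with
$x_0\neq0$ are dense in the irreducible quadric $\theta=0$, and the
Pl\"ucker images of the generators form a closed set. Moreover $\Phi$
vanishes at no point, since its entries include the squares of all eight
coordinates. Hence $\Phi$ maps all of $\cQ$ into $\varepsilon_3(\Delta_3)$.
The map is injective: the squares determine a point when $q$ is even, and
the quadratic monomials do so when $q$ is odd. As $|\cQ|=N_{3,3}$, it is
bijective. This settles the case of $\cC_{3,3}$.

At the points of $\Pi$ with $x_0=1$ we have $v_3=e_3$. By density again,
every point of $\Pi$ gives a generator through $e_3$. All such generators
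arise, because $|\Pi|=N_{2,2}$. Their Pl\"ucker vectors are those of the
generators of $H_3^\perp$, multiplied by $e_3$, so they define $\cC_{2,2}$.
\end{proof}

The \emph{rank} $\rho$ of a quadratic form $g$ on $\FF_q^m$ is the least
number of linear forms in which $g$ can be expressed. Let $\nu(g)$ be the
number of zeros of $g$ in $\FF_q^m$. It equals $q^{m-1}$ for $\rho$ odd and
$q^{m-1}\pm(q-1)q^{m-1-\rho/2}$ for $\rho$ even; see
\cite[Section 6.2]{LN}. In either case
\begin{equation}\label{e:zeros}
 \nu(g)\leq q^{m-1}+(q-1)q^{m-1-\lceil\rho/2\rceil}.
\end{equation}

\subsection{Rank $2$}
\begin{theo}\label{t:2}
$d_{2,2}=q^2(q-1)$.
\end{theo}
\begin{proof}
By \eqref{e:zeros}, a non--zero quadratic form in four variables has at most
$2q^3-q^2$ zeros. So it is non--zero at $q^2(q-1)$ or more points of $\Pi$.
Equality holds for $x_0x_1\in\cF$.
\end{proof}

\subsection{Rank $3$}
\begin{theo}\label{t:3}
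We have $d_{3,3}=q^2(q-1)(q^3-1)$ for $q$ odd and $d_{3,3}=q^5(q-1)$ for $q$
even.
\end{theo}
\begin{proof}
The points of $\cQ$ with $x_0=1$ are parametrised by $(x,y)\in\FF_q^6$. So
the word $x_0x_1$ has weight $q^5(q-1)$. For $q$ odd, $x_0y_0$ also defines
a word. Its weight is the number of pairs with $x\cdot y\neq0$, namely
$q^2(q-1)(q^3-1)$. It remains to prove the lower bounds.

Let $g\in\cF$ have weight $w>0$. Counting the pairs
$(\lambda,s)\in\FF_q\times\FF_q^8$ with $g(s)=\lambda\theta(s)$ gives
\[ \sum_{\lambda\in\FF_q}\nu(g-\lambda\theta)
   =q^8-\nu(\theta)+q\bigl(\nu(\theta)-(q-1)w\bigr). \]
Let $\rho_\lambda$ be the rank of $g-\lambda\theta$ and put
$\mu_\lambda=4-\lceil\rho_\lambda/2\rceil$. Using \eqref{e:zeros} and
$\nu(\theta)=q^7+(q-1)q^3$, we obtain
\begin{equation}\label{e:w}
 w\geq q^6-q^2-q^2\sigma,\qquad\text{where}\quad
 \sigma=\sum_{\lambda\in\FF_q}(q^{\mu_\lambda}-1).
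\end{equation}
Let $B$ be the polar form of $\theta$. It is non--degenerate, so the polar
form of $g$ is $B(A\,\cdot,\cdot)$ for some linear map $A$. The kernel of
$A-\lambda$ has dimension at least $8-\rho_\lambda\geq2\mu_\lambda$. Hence
$\sum_\lambda\mu_\lambda\leq4$. Also $\mu_\lambda\leq3$, because
$g\neq\lambda\theta$.

If every $\mu_\lambda$ is at most $2$, then $\sigma\leq2(q^2-1)\leq q^3-1$.
So $\sigma\leq q^3-1$, and \eqref{e:w} gives $w\geq q^5(q-1)$, unless the
non--zero $\mu_\lambda$ are exactly $3$ and $1$. In this exceptional case
$\sigma=q^3+q-2$, and \eqref{e:w} gives $w\geq q^2(q-1)(q^3-1)$. This
settles the case of $q$ odd.

For $q$ even we exclude the exceptional case. Let $\tau$ assign to a
quadratic form the sum of its coefficients of $x_0y_0,\dots,x_3y_3$. By
\eqref{e:Phi}, $\tau$ vanishes on $\cF+\langle\theta\rangle$. For the linear
forms $\ell_a=B(a,\cdot)$ we have $\tau(\ell_a\ell_b)=B(a,b)$; in particular
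$\tau(\ell_a^2)=0$. If $\mu_\lambda=3$, then $\rho_\lambda\leq2$, so
\[ g-\lambda\theta=c_1\ell_a^2+c\,\ell_a\ell_b+c_2\ell_b^2,\qquad
 (A-\lambda)s=c\,B(a,s)\,b+c\,B(b,s)\,a \]
for some vectors $a,b$ and scalars $c_1,c,c_2$. Applying $\tau$ to the first
equation gives $c\,B(a,b)=0$, and the second then gives $(A-\lambda)^2=0$.
Thus $A$ has no other eigenvalue, and $\mu_{\lambda'}=0$ for all
$\lambda'\neq\lambda$.
\end{proof}

Theorems~\ref{t:2} and~\ref{t:3} complete parts (i) and (ii) of Main
Result~\ref{main2}.

\section{Polar caps and their images}
\label{s:caps}
\begin{theo}\label{t:cap}
If three distinct points $X_1,X_2,X_3$ of $\Delta_k$ have collinear images
under $\varepsilon_k$, then $k<n$ and they lie on a line of $\Delta_k$.
\end{theo}
\begin{proof}
Scale their Pl\"ucker vectors so that $\omega_3=\omega_1+\omega_2$, and take
$v\in X_3\setminus X_1$. Then $v\omega_2=-v\omega_1\neq0$, so
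$X_1+\langle v\rangle=X_2+\langle v\rangle$ and $Z=X_1\cap X_2$ has
dimension $k-1$. Write $\omega_1=\zeta a$ and $\omega_2=\zeta b$, where
$\zeta$ is a Pl\"ucker vector of $Z$. Then $X_3=Z+\langle a+b\rangle$. As
$a$, $b$ and $a+b$ are singular, $\beta(a,b)=0$. Hence the $(k+1)$--space
$Z+\langle a,b\rangle$ is totally singular.
\end{proof}

\begin{theo}\label{t:ex}
There are $2^{k-1}$ pairwise non--collinear points in $\Delta_k$.
\end{theo}
\begin{proof}
Take the spaces $\langle u_1,\dots,u_k\rangle$ with $u_i\in\{e_i,e_i'\}$,
where $u_i=e_i'$ for an even number of indices. Any two of them meet in
dimension at most $k-2$.
\end{proof}

Theorem~\ref{t:cap} gives Main Result~\ref{main3}. Since
$\lfloor k/2\rfloor\leq k-1$, subsets of the set in Theorem~\ref{t:ex} give
Main Result~\ref{main4}.

\end{document}
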